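# A short energy proof of Bidaut-Véron's theorem on self-similar solutions of the $p$-Laplace heat equation with a source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Bidaut-Véron's theorem on the radial self-similar solutions of $u_t-\Delta_pu=|u|^{q-1}u$. In scale-invariant variables, the terms coming from $u_t$ become a pure friction. One energy inequality then gives the limit at infinity, its continuity in the shooting parameter, compact support for $p>2$ and the decay bound for $p<2$. The same energy settles the supercritical case. We also obtain compactly supported profiles with exactly $m$ sign changes, where the original theorem gives at least $m$.

## 1. The theorem and what is new

Let $N\ge1$, $p>1$ and $q>\max(1,p-1)$. Put
$$\phi(s)=|s|^{p-2}s,\qquad p'=\frac p{p-1},\qquad \alpha=\frac p{q+1-p},\qquad \beta=(q-1)\alpha .$$
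The function
$$u(x,t)=(\beta t)^{-1/(q-1)}w(r),\qquad r=(\beta t)^{-1/\beta}|x|,$$
solves $u_t-\Delta_pu=|u|^{q-1}u$ when
$$\big(r^{N-1}\phi(w')\big)'+r^{N-1}\big(rw'+\alpha w+|w|^{q-1}w\big)=0,\qquad w'(0)=0. \tag{1}$$
A *profile* is a solution $w\not\equiv0$ of (1) with $w\in C^1[0,\infty)$ and $\phi(w')\in C^1(0,\infty)$. We will see that $w(0)\neq0$, so by symmetry we take $w(0)>0$. Set
$$p_1=\frac{2N}{N+1},\qquad q_1=p-1+\frac pN,\qquad q^*=\frac{N(p-1)+p}{N-p},\qquad \eta=\frac{N-p}{p-1},$$
with $q^*=\infty$ if $N\le p$. For $p<2$ set $\delta=p/(2-p)$.

**Theorem.**

1. For each $a>0$ there is a unique profile $w_a$ with $w_a(0)=a$. The limit $L(a)=\lim_{r\to\infty}r^\alpha w_a(r)$ exists and is finite. Call $w_a$ *fast* if $L(a)=0$ and *slow* otherwise.

2. If $q>q_1$, then $w_a$ is positive and slow for small $a$.

3. If $q_1<q<q^*$, there is a nonnegative fast profile. It has compact support if $p>2$. If $p<2$, it is positive and, as $r\to\infty$,
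$$|w(r)|\sim\begin{cases}\ell\, r^{-\delta}&\text{if }p>p_1,\\ c\,r^{-\eta}\ \text{ for some }c>0&\text{if }p<p_1,\\ \varrho\, r^{-N}(\ln r)^{-(N+1)/2}&\text{if }p=p_1,\end{cases} \tag{2}$$
where
$$\ell=\Big(\delta^{p-1}\frac{\delta-N}{\delta-\alpha}\Big)^{1/(2-p)},\qquad \varrho=\frac1N\Big(\frac{N(N-1)}{2(N-\alpha)}\Big)^{(N+1)/2}.$$
The corresponding $u(t)$ lies in $L^s(\mathbb R^N)$ for all $s\ge1$. As $t\to0$, we have $\|u(t)\|_s\to0$ for $1\le s<N/\alpha$, and $\sup_{|x|\ge\varepsilon}|u(x,t)|\to0$ for every $\varepsilon>0$.

4. If $q_1<q<q^*$, then for each $m\ge1$ there is a fast profile with exactly $m$ isolated zeros. It has compact support if $p>2$. If $p<2$, it has no other zeros and satisfies (2).

5. If $q\ge q^*$, which is automatic when $p\le 2N/(N+2)$, then every $w_a$ is positive and slow.

6. If $q\le q_1$ (so that $p>p_1$), then every profile changes sign and infinitely many are fast. The fast ones have compact support if $p>2$ and are $O(r^{-\delta})$ if $p<2$. Moreover, for $p<2$:

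   (a) every profile has finitely many zeros if $\displaystyle\alpha<\alpha^*:=\delta-\frac{\delta(\delta-N)}{(p-1)(2\delta-N)}$;

   (b) there is $q_0(N,p)>1$ such that every profile has infinitely many zeros if $q<q_0$.

Since $\alpha=N$ at $q=q_1$ and $\alpha^*\to\infty$ as $p\uparrow2$, part 6(a) applies when $p$ is close to $2$ and $q$ is close to $q_1$.

**Regularity.** Profiles are $C^2$ on $(0,\infty)$ if $p\le2$, and are $C^2$ wherever $w'\ne0$ if $p>2$. The statement of [3, Theorem 1.1] asserts $C^2(0,\infty)$ for all $p$, but this cannot hold literally. At an extremum $r_0>0$ with $w(r_0)\neq0$, equation (1) gives $|w'|\sim c|r-r_0|^{1/(p-1)}$. We therefore require regularity of $\phi(w')$, as does the existence result [3, Theorem 2.1].

### Earlier work

The case $p=2$ is due to Haraux and Weissler [8], Weissler [12], and Peletier, Terman and Weissler [10]. After partial results for $p\neq2$ by Qi [11] and by Betteoui and Gmira [6], the theorem was proved by Bidaut-Véron [3], with "at least $m$" in part 4 when $p>2$. I know of no other proof of the full statement. The related porous-medium problem was recently treated by phase-space analysis in [9].

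### What is new

The proof in [3] regards $\alpha$ as a free parameter, and so also yields results outside the main theorem, which we do not address. We exploit the actual value of $\alpha$. This gives the following simplifications, with [3] numbered as in its arXiv version.

- **The limit $L$.** Its existence and continuity follow from one energy inequality and Cauchy–Schwarz (Lemma 2). This replaces a preliminary count of zeros, weighted gradient estimates, a bootstrap on the decay rate and an equicontinuity argument [3, 2.5, 2.10, 2.11, 3.1, 3.5].
- **Fast decay.** The same inequality gives compact support and the bound $O(r^{-\delta})$, with no information on the sign of $w$ (Lemma 3). This replaces a second bootstrap and [3, 3.2].
- **Part 5** follows directly from the monotonicity of the energy. It needs neither the two Pohozaev functions used for it in [3, 3.11] nor any information on fast profiles.
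- **The three tails** in (2) come from one Riccati equation, without barriers or iteration. Part 6(a) also needs no iteration.
- **Shooting.** One argument proves parts 3 and 4 for all $p$. It gives the exact number of zeros for $p>2$, which was left open in [3, Remark 3.7].

Several tools are borrowed. The energy is of Anderson–Leighton type [1]. Bidaut-Véron used such energies in [4, 5] and, with the exponent $\delta$, in [3]; our proofs of 6(a) and 6(b) streamline hers. The function $J$ and the test at extrema in Section 5 are also from [3]. The local fixed point follows [7], and the rescaling and shooting follow [12]. Deriving compact support from a differential inequality for a tail energy is the method of [2]. No result from these sources is assumed.

### Notation

Put $\mu=p(\alpha+1)-N=(q+1)\alpha-N$. The definitions give
$$\beta=p+(p-2)\alpha,\qquad q>q_1\iff\alpha<N,\qquad q<q^*\iff\mu>0 .$$
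Also, $N-\eta$ has the sign of $p-p_1$. If $p<2$, then $\delta>1$, $\beta=(2-p)(\delta-\alpha)>0$, and $\delta-N=(p-1)(\delta-\eta)$ has the sign of $p-p_1$.

A dot denotes $d/d\tau$, where $\tau=\ln r$. We write $g=|w|^{q-1}$. The letters $c,C$ denote positive constants that may change from line to line.

## 2. The initial value problem

For $\epsilon\ge0$ let $f(w)=\epsilon\alpha w+|w|^{q-1}w$, and consider
$$\big(r^{N-1}\phi(w')\big)'=-r^{N-1}\big(\epsilon rw'+f(w)\big),\qquad w(0)=a>0,\quad w'(0)=0. \tag{3}$$
Equation (1) is the case $\epsilon=1$.

**Lemma 1.** Problem (3) has a unique solution on $[0,\infty)$. It depends continuously on $(a,\epsilon)$ in $C^1_{\rm loc}[0,\infty)$, and $\sup(|w|+|w'|)$ is locally bounded in $(a,\epsilon)$. Moreover:

(a) If $w(r_0)=w'(r_0)=0$, then $w\equiv0$ on $[r_0,\infty)$. This cannot happen if $p\le2$.

(b) If $w\ne0$ for large $r$, then $ww'<0$ for large $r$.

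*Proof.* The function $E=|w'|^p/p'+\int_0^wf$ satisfies
$$E'=-\frac{N-1}r|w'|^p-\epsilon rw'^2\le0.$$
This bounds $w$ and $w'$. It also shows that a solution vanishes identically after a double zero, including one at $r=0$.

The Cauchy–Lipschitz theorem applies to the system for $(w,\phi(w'))$ at $r_0>0$ whenever $w'(r_0)\neq0$ or $p\le2$. This completes (a). It remains to solve to the right of a point $r_0\ge0$ with $w'(r_0)=0$ and $w(r_0)=b\ne0$. There the equation for $h=w'$ is
$$h(r)=-\phi^{-1}\Big(\int_{r_0}^r(s/r)^{N-1}\Big[\epsilon sh(s)+f\Big(b+\int_{r_0}^sh\Big)\Big]ds\Big). \tag{4}$$
For $h$ in a small ball of $C[r_0,r_0+\rho]$, the square bracket lies between $f(b)/2$ and $2f(b)$. So the argument of $\phi^{-1}$ has a fixed sign and size comparable to $r-r_0$. The right side of (4) therefore has norm and Lipschitz constant $O(\rho^{1/(p-1)})$, and is a contraction of the ball for small $\rho$.

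The bounds make the solution global. By (4) with $r_0=0$, the functions $\phi(w')$ are Lipschitz on bounded intervals, locally uniformly in $(a,\epsilon)$. Continuous dependence follows from Arzelà–Ascoli and uniqueness.

For (b), let $w>0$ for large $r$. At every late critical point we have $(\phi(w'))'<0$, so $w'$ eventually has a strict sign. If that sign were positive, (3) would force $r^{N-1}\phi(w')\to-\infty$, a contradiction. ∎

## 3. The energy identity

Let $w$ be a profile. For $\gamma>0$ put
$$y=r^\gamma w,\qquad z=-r^{\gamma+1}w'=\gamma y-\dot y,\qquad k_\gamma=(p-1)(\gamma-\eta).$$
Then (1) becomes
$$\frac d{d\tau}\phi(z)=k_\gamma\phi(z)+r^{p+(p-2)\gamma}\big[\dot y+(\alpha-\gamma+g)y\big]. \tag{5}$$
Define
$$\Phi=\frac{|z|^p}{p'}-\gamma y\phi(z)+\frac{|\gamma y|^p}p,\qquad D=\dot y\,\big(\phi(\gamma y)-\phi(z)\big).$$
Young's inequality gives $\Phi\ge0$, and the monotonicity of $\phi$ gives $D\ge0$. Since $|z|^p=|\phi(z)|^{p'}$, the function $\Phi$ is $C^1$, and $\dot\Phi=\gamma D-\dot y\,\frac d{d\tau}\phi(z)$. Substituting (5) and using $\dot y\phi(z)=\dot y\phi(\gamma y)-D$, we obtain
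$$\frac d{d\tau}\Big(\Phi+k_\gamma\gamma^{p-1}\frac{|y|^p}p\Big)=\big(p(\gamma+1)-N\big)D-r^{p+(p-2)\gamma}\,\dot y\big[\dot y+(\alpha-\gamma+g)y\big]. \tag{6}$$

Let $\Lambda=\max(|\gamma y|,|z|)$. For $\Lambda>0$ we have the elementary bounds
$$D\le C_p\Lambda^{p-2}\dot y^2,\qquad\text{and, if }p<2,\quad (p-1)\Lambda^{p-2}\dot y^2\le D\le4|\dot y|^p. \tag{7}$$
The upper bound for $p\ge2$ and the lower bound for $p<2$ follow by integrating $\phi'$. For the upper bounds with $p<2$, use $\phi(s)-\phi(t)\le2s^{p-2}(s-t)$ for $|t|\le s$, and then $|\dot y|\le2\Lambda$.

**In the rest of this section take $\gamma=\alpha$.** Then $r^\beta g=|y|^{q-1}$, so the source term in (6) is an exact derivative. With
$$H=\Phi+F(y),\qquad F(y)=k_\alpha\alpha^{p-1}\frac{|y|^p}p+\frac{|y|^{q+1}}{q+1},$$
identity (6) reads
$$\boxed{\dot H=\mu D-r^\beta\dot y^2.} \tag{8}$$
Note that $H\to0$ as $r\to0$, and that $F$ is bounded below because $q+1>p$.

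**Lemma 2.** The limit $L(a)$ exists, and $r^\alpha w_a(r)=L(a)+O(r^{-\beta/2})$ as $r\to\infty$, locally uniformly in $a$. In particular, $L$ is continuous and $\int^\infty g\,d\tau<\infty$.

*Proof.* If $p\ge2$, the bounds on $w$ and $w'$ give $\Lambda\le Cr^{\alpha+1}$ for $r\ge1$, so $D\le Cr^{\beta-2}\dot y^2$. If $p<2$, then (7) and Young's inequality give $\mu D\le\frac12r^\beta\dot y^2+Cr^{-\beta\delta}$. Thus for large $r$, locally uniformly in $a$,
$$\dot H\le-\tfrac12r^\beta\dot y^2+C\omega,\qquad \omega=\begin{cases}0&\text{if }p\ge2,\\ r^{-\beta\delta}&\text{if }p<2.\end{cases} \tag{9}$$
Since $H\ge\min F$, it follows that
$$I(\tau):=\int_\tau^\infty e^{\beta s}\dot y(s)^2\,ds\le C.$$
By Cauchy–Schwarz, $\dot y$ is integrable at $+\infty$. So $y$ has a limit $L$, and
$$|y-L|^2\le\beta^{-1}r^{-\beta}I. \tag{10}$$
Continuity of $L$ now follows from Lemma 1. Finally, $g=O(r^{-\beta})$. ∎

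Lemmas 1 and 2 prove **part 1**.

**Proof of part 5.** Here $\mu\le0$, so $\dot H\le-r^\beta\dot y^2$. Also $\dot y=r^\alpha(\alpha w+rw')>0$ for small $r$. Hence $H$ is negative and nonincreasing. Since $F(y)\le H$ and $F(0)=0$, the function $y$ can neither vanish nor tend to $0$. ∎

**Lemma 3.** A fast profile has compact support if $p>2$, is $O(e^{-cr^2})$ if $p=2$, and is $O(r^{-\delta})$ if $p<2$.

*Proof.* Since $H\ge F(y)\to0$, integrating (9) gives $I\le2H+C\omega$. For large $r$ we have $H\le C(|y|^p+|\dot y|^p)$. Using (10) and $\dot I=-r^\beta\dot y^2$, we get
$$I\le Cr^{-\beta p/2}\big(I^{p/2}+|\dot I|^{p/2}\big)+C\omega. \tag{11}$$

If $p\ge2$, the term containing $I^{p/2}$ is absorbed by the left side for large $r$. This leaves $\dot I\le-cr^\beta I^{2/p}$. For $p>2$, it follows that $I$ reaches $0$ at a finite time. For $p=2$ we have $\beta=2$, so $I=O(e^{-cr^2})$. In both cases (10) concludes.

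If $p<2$, put $M=r^{\beta\delta}I$. Since $\delta=(1+\delta)p/2$, inequality (11) becomes
$$M\le C\big(M^{p/2}+(\beta\delta M-\dot M)^{p/2}+1\big).$$
Wherever $\dot M\ge0$, this gives $M\le C(M^{p/2}+1)$, and hence $M\le C$. So $M$ is bounded. By (10), $w^2\le Cr^{-2\alpha-\beta(1+\delta)}=Cr^{-2\delta}$. ∎

## 4. Counting zeros

We use the function
$$J=r^Nw+r^{N-1}\phi(w'),\qquad J(0)=0,\qquad J'=r^{N-1}(N-\alpha-g)w. \tag{12}$$

**Proof of part 2.** Let $a^{q-1}<N-\alpha$. Since $E$ is nonincreasing, $|w|\le a$, so $J$ increases as long as $w>0$. At a first zero we would have $J\le0$. Hence $w>0$ and $J>0$ on $(0,\infty)$.

For large $r$, Lemma 1(b) gives $J\le r^Nw$, so $\dot J\ge(N-\alpha-g)J$. Since $\int^\infty g\,d\tau<\infty$, we get $r^Nw\ge J\ge cr^{N-\alpha}$. Thus $L(a)>0$. ∎

Let $n(a)\le\infty$ be the number of simple zeros of $w_a$. By Lemma 1(a), these are exactly its isolated zeros, and also exactly its sign changes.

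**Lemma 4.**

(a) For every $m$, the set $\{a:n(a)>m\}$ is open.

(b) If $L(a)\ne0$, then $n$ is finite and constant near $a$.

(c) If $q>q_1$, then $n(b)\le n(a)+1$ for all $b$ near $a$.

(d) If $q<q^*$, then $n(a)\to\infty$ as $a\to\infty$.

*Proof.* If $w_a(R)\ne0$, then all zeros of $w_a$ in $[0,R]$ are simple. For $b$ near $a$, the profile $w_b$ therefore has the same finite number of zeros there, all simple. This gives (a). It also gives (b), because by Lemma 2 no nearby $w_b$ vanishes beyond some fixed large $R$.

(c) Since $w_a\to0$ at infinity, we can choose $R$ with $w_a(R)\neq0$ and $\sup_{r\ge R}|w_a|^{q-1}<N-\alpha$. By Lemmas 1 and 2, the same holds for $b$ near $a$. Suppose that $w_b$ has a simple zero $r_1>R$ and a next zero $r_2$, say with $w_b>0$ between them. Then $J(r_1)>0\ge J(r_2)$, contradicting (12). So $w_b$ has at most one simple zero beyond $R$.

(d) The function $a^{-1}w_a(a^{-1/\alpha}r)$ solves (3) with initial value $1$ and $\epsilon=a^{1-q}$. By Lemma 1, it suffices to show that the solution $U$ with $U(0)=1$ and $\epsilon=0$ has infinitely many simple zeros. This is classical, and we include a proof.

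The Pohozaev function
$$P=r^N\Big(\frac{|U'|^p}{p'}+\frac{|U|^{q+1}}{q+1}\Big)+\frac N{q+1}r^{N-1}U\phi(U')$$
satisfies $P(0)=0$ and $P'=\frac{\mu}{(q+1)\alpha}r^{N-1}|U'|^p$. So $P$ is positive and nondecreasing on $(0,\infty)$. In particular, all zeros of $U$ are simple.

Suppose there are finitely many. Up to a change of sign, $U>0>U'$ for large $r$. Integrating (3) over $[r/2,r]$ gives $|U'|^{p-1}\ge crU^q$, that is, $(U^{-p'/\alpha})'\ge cr^{p'-1}$. Hence $U\le Cr^{-\alpha}$. By the mean value theorem, there are $r_j\in[j,2j]$ with $|U'(r_j)|\le Cr_j^{-\alpha-1}$. Then $P(r_j)\le Cr_j^{-\mu}\to0$, a contradiction. ∎

**The profiles in parts 3 and 4.** Let $q_1<q<q^*$ and $m\ge0$, and put
$$a_m=\inf\{a>0:n(a)>m\}.$$
This number is positive by part 2 and finite by (d). We have $n(a_m)\le m$ by (a) and $n(a_m)\ge m$ by (c). Since $n$ is not constant near $a_m$, (b) gives $L(a_m)=0$.

So $w_{a_m}$ is fast and has exactly $m$ isolated zeros. For $m=0$ it is nonnegative. It has compact support if $p>2$, by Lemma 3, and no other zeros if $p\le2$, by Lemma 1(a). The tails (2) and the assertions about $u$ are proved in Section 5.

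**Proof of part 6, except (a) and (b).** Here $\alpha\ge N>\eta$. Suppose that $w\ge0$. Then (12) gives $J\le-c$ for $r\ge1$, so $-w'\ge cr^{-(N-1)/(p-1)}=cr^{-\eta-1}$. Integrating over $[r,2r]$ gives $w(r)\ge cr^{-\eta}$, which contradicts $w=O(r^{-\alpha})$. So every profile changes sign.

If $L$ had no zero on some half-line, then $n$ would be finite and constant there by Lemma 4(b). This contradicts Lemma 4(d), since $q\le q_1<q^*$. So infinitely many profiles are fast, and Lemma 3 gives their decay. ∎

## 5. Tails and oscillation for $p<2$

**Now let $p<2$ and take $\gamma=\delta$**, so that $y=r^\delta w$. Equation (5) becomes
$$\dot y=\delta y-z,\qquad \frac d{d\tau}\phi(z)=(\delta-N)\phi(z)-z+(\alpha+g)y. \tag{13}$$
Here $y\in C^2$, because $\phi^{-1}\in C^1$. Put
$$S=|y|^{2-p},\qquad S_*=\delta^{p-1}\frac{\delta-N}{\delta-\alpha}.$$
At a critical point with $y>0$ we have $z=\delta y$. By (13), $\ddot y=-\dot z$ then has the sign of $(\delta-\alpha)(S-S_*)-gS$. The case $y<0$ is symmetric. For a fast profile, $S$ is bounded by Lemma 3. Hence, as $\tau\to\infty$,
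$$S\le S_*+o(1)\ \text{ at local maxima of }S,\qquad S\ge S_*-o(1)\ \text{ at positive local minima of }S. \tag{14}$$

**Lemma 5.** A fast profile with finitely many zeros satisfies (2).

*Proof.* Up to a change of sign, $w>0>w'$ for large $r$. If $S$ had no limit, (14) would give $\limsup S\le S_*\le\liminf S$, which is absurd. So $S\to S_\infty\in[0,\infty)$.

Let $X=z/y=-rw'/w>0$. By (13),
$$\frac{\dot y}y=\delta-X,\qquad \frac d{d\tau}X^{p-1}=(p-1)(X-\eta)X^{p-1}+S(\alpha+g-X). \tag{15}$$
For large $X$ the last expression exceeds $cX^p$, which would force blow-up in finite time. So $X$ is bounded, and
$$\frac d{d\tau}X^{p-1}=Q(X)+o(1),\qquad Q(x)=(p-1)(x-\eta)x^{p-1}+S_\infty(\alpha-x).$$
At late times, $X$ can cross a level $x$ with $Q(x)\ne0$ in only one direction. Such levels are dense, so $X$ has a limit $X_\infty$, and necessarily $Q(X_\infty)=0$. The first equation in (15) leaves two possibilities:

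- $S_\infty>0$. Then $X_\infty=\delta$, so $S_\infty=S_*$ and $\delta>N$.
- $S_\infty=0$. Then $X_\infty\ge\delta$, so $X_\infty=\eta\ge\delta$ and $\delta\le N$.

Thus $y\to\ell$ if $p>p_1$, while $X\to\eta$ if $p\le p_1$. In the latter case put $T=Xr^\eta w$. By (15),
$$(p-1)\,\dot T/T=SX^{1-p}(\alpha+g-X).$$

If $p<p_1$, then $\eta>\delta$, so $S$ decays exponentially in $\tau$. Hence $T$ has a finite positive limit, and so does $r^\eta w$.

If $p=p_1$, then $\eta=\delta=N$ and $S=(T/X)^{2-p}$. Therefore
$$\frac d{d\tau}T^{p-2}=\frac{2-p}{p-1}\cdot\frac{X-\alpha-g}X\longrightarrow\frac{2(N-\alpha)}{N(N-1)}.$$
Integrating, and using $1/(2-p)=(N+1)/2$ and $r^Nw\sim T/N$, gives the last line of (2). ∎

**End of the proof of parts 3 and 4, for all $p$.** Lemma 5 gives (2) when $p<2$. Each of these tails is integrable on $\mathbb R^N$, because respectively $\delta>N$, $\eta>N$ and $(N+1)/2>1$. For $p\ge2$, integrability follows from Lemma 3. Hence $w(|\cdot|)\in L^1\cap L^\infty$. The assertions about $u$ follow from $L=0$ and the formulas
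$$\|u(t)\|_s=(\beta t)^{(N/s-\alpha)/\beta}\,\|w(|\cdot|)\|_s,\qquad u(x,t)=|x|^{-\alpha}\,r^\alpha w(r).\qquad∎$$

It remains to prove 6(a) and 6(b). Here $p_1<p<2$, so $\delta>N$ and $S_*=\ell^{2-p}$. Put
$$K=\Phi+G(y)+\frac{gy^2}{q+1},\qquad G(y)=(\delta-\alpha)\Big(\ell^{2-p}\frac{|y|^p}p-\frac{y^2}2\Big).$$
Since $g=r^{-\delta(q-1)}|y|^{q-1}$, identity (6) reads
$$\dot K=(2\delta-N)D-\dot y^2-\delta(q-1)\frac{gy^2}{q+1}. \tag{16}$$

**Proof of 6(a).** Suppose that $w$ has infinitely many zeros. They are simple, so they tend to infinity. Hence $w$ is fast, and (14) gives $\limsup|y|\le\ell$.

By Rolle's theorem, $z$ also has arbitrarily large zeros. At a local maximum of $|z|$, (13) gives
$$h(|z|)\le\alpha\ell+o(1),\qquad\text{where } h(t)=t-(\delta-N)t^{p-1}.$$
The function $h$ is convex, with $h(0)=0$ and $h(\delta\ell)=\alpha\ell$. So $h(t)\ge\alpha t/\delta$ for $t\ge\delta\ell$, and therefore $\limsup|z|\le\delta\ell$. Thus $\limsup\Lambda\le\delta\ell$.

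The hypothesis $\alpha<\alpha^*$ says precisely that $(2\delta-N)(p-1)(\delta\ell)^{p-2}>1$. So (7) gives $(2\delta-N)D\ge(1+c)\dot y^2$ for large $\tau$. Since $p<2$ and $\limsup|y|\le\ell$, we also have $K\ge G(y)\ge cy^2$ for large $\tau$. At zeros of $y$ we have $K=|\dot y|^p/p'>0$. Hence $K$ is eventually positive and bounded, and
$$\dot K\ge c\dot y^2-CgK.$$
As $\int^\infty g\,d\tau<\infty$, this gives both $\liminf K>0$ and $\int^\infty\dot y^2\,d\tau<\infty$. By (13), $\ddot y$ is bounded, so $\dot y\to0$. But then $K\to0$ along the zeros of $y$, a contradiction. ∎

**Proof of 6(b).** Let $q\le2$. In this proof, constants depend only on $N$ and $p$.

At any point where $\dot K>0$, (16) gives $\dot y^2<(2\delta-N)D$, so $\Lambda\le C$ by (7). At such a point, $D$, $\Phi$ and $G(y)\le(\delta-N)\delta^{p-1}|y|^p/p$ are all bounded above by $C$. Using (16) again, we get $gy^2/(q+1)\le C/(q-1)$ there. Thus $K\le C/(q-1)$ wherever $\dot K>0$. Since $K\to0$ as $r\to0$, it follows that
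$$G(y)\le K\le\frac C{q-1}\qquad\text{for all }r>0\text{ and all }a>0.$$

On the other hand, $\delta-\alpha=(q-1)\alpha/(2-p)\le C(q-1)$, so
$$G(\ell)=c(\delta-\alpha)^{-\delta}\ge c(q-1)^{-\delta}.$$
Since $\delta>1$, there is $q_0(N,p)>1$ such that $G(y)\le\frac12G(\ell)$ everywhere when $q<q_0$.

Then $|y|$, which starts from $0$, can neither reach $\ell$ nor tend to $\ell$. The first fact shows that $w$ is fast, because $\delta>\alpha$. The second, together with Lemma 5, shows that $w$ has infinitely many zeros. ∎

This completes the proof of the theorem.

## References

1. L. R. Anderson and W. Leighton, Liapunov functions for autonomous systems of second order, *J. Math. Anal. Appl.* 23 (1968), 645–664.
2. S. N. Antontsev, J. I. Díaz and S. Shmarev, *Energy Methods for Free Boundary Problems*, Birkhäuser, 2002.
3. M.-F. Bidaut-Véron, The $p$-Laplace heat equation with a source term: self-similar solutions revisited, *Adv. Nonlinear Stud.* 6 (2006), 69–108; arXiv:0810.0654.
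4. M.-F. Bidaut-Véron, Local and global behavior of solutions of quasilinear equations of Emden–Fowler type, *Arch. Rational Mech. Anal.* 107 (1989), 293–324.
5. M.-F. Bidaut-Véron, Self-similar solutions of the $p$-Laplace heat equation: the fast diffusion case, *Pacific J. Math.* 227 (2006), 201–269.
6. B. Betteoui and A. Gmira, On the radial solutions of a degenerate quasilinear elliptic equation in $\mathbb R^N$, *Ann. Fac. Sci. Toulouse Math.* (6) 8 (1999), 411–438.
7. M. Guedda and L. Véron, Local and global properties of solutions of quasilinear elliptic equations, *J. Differential Equations* 76 (1988), 159–189.
8. A. Haraux and F. B. Weissler, Non-uniqueness for a semilinear initial value problem, *Indiana Univ. Math. J.* 31 (1982), 167–189.
9. R. G. Iagar, A. Sánchez and E. Sarrión-Pedralva, Global self-similar solutions for Hardy–Hénon equations with linear and quasilinear diffusion, arXiv:2602.20699 (2026).
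10. L. A. Peletier, D. Terman and F. B. Weissler, On the equation $\Delta u+\frac12x\cdot\nabla u+f(u)=0$, *Arch. Rational Mech. Anal.* 94 (1986), 83–99.
11. Y.-W. Qi, The global existence and nonuniqueness of a nonlinear degenerate equation, *Nonlinear Anal.* 31 (1998), 117–136.
12. F. B. Weissler, Asymptotic analysis of an ordinary differential equation and non-uniqueness for a semilinear partial differential equation, *Arch. Rational Mech. Anal.* 91 (1986), 231–245; Rapidly decaying solutions of an ordinary differential equation with applications to semilinear elliptic and parabolic partial differential equations, *ibid.*, 247–266.
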